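\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm, amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\begin{document}

\title[$\Ext^1$ and direct unions]{The functor $\Ext^1$, direct unions and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Breaz and \v Zemli\v cka: in a Grothendieck category generated by finitely presented projective objects, $\Ext^1(M,-)$ commutes with direct unions if and only if $M$ is a direct summand of $P\oplus F$, with $P$ projective and $F$ finitely presented. Both directions come from one diagram, used once with a projective object and once with an injective object. As an application, we answer their question about Grothendieck categories without enough projectives.
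\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Finiteness conditions on an object can often be recognized from the colimits preserved by the functors associated to it. The model for such results is Lenzing's theorem \cite{Le} that a module $M$ is finitely presented exactly when $\Hom(M,-)$ preserves direct limits. Brown \cite{Brown} and Strebel \cite{Strebel} obtained analogous criteria for the Ext-functors, and Breaz \cite{Br} studied the functor $\Ext^1(M,-)$ on its own. For direct unions, Breaz and \v Zemli\v cka found a complete answer \cite[Theorem 44]{BZ}: they are preserved by $\Ext^1(M,-)$ precisely when $M$ is $2$-almost projective in the sense of Drinfeld \cite{Drin}. They deduce this from their results on the defect functor $\Coker\Hom(\beta,-)$, applied to the inclusion $\beta$ of a syzygy of $M$ in a projective object.

The purpose of this note is to give a simpler proof of that theorem. We first fix the terminology. For an object $M$ and a direct system $\frakF=(X_i)_{i\in I}$ there are canonical homomorphisms
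\begin{align*}
\Psi^M_\frakF&:\varinjlim\Hom(M,X_i)\to\Hom(M,\varinjlim X_i),\\
\Phi^M_\frakF&:\varinjlim\Ext^1(M,X_i)\to\Ext^1(M,\varinjlim X_i).
\end{align*}
A \textsl{direct union} is the direct limit of a system of monomorphisms. A functor \textsl{commutes with direct limits} (\textsl{direct unions}) if its canonical homomorphism is bijective for every direct system (of monomorphisms). The object $M$ is \textsl{finitely presented} (\textsl{finitely generated}) if $\Hom(M,-)$ has this property.

Our method is to place a direct union $\bigcup X_i$ inside one fixed object $E$ and to pass to the quotients $E/X_i$. This turns a question about $\Ext^1$ and direct unions into a question about $\Hom$ and direct limits. If $E$ is projective and $M=E/\bigcup X_i$, the commuting property lifts the identity of $M$ to some $E/X_i$. If $E$ is injective and $M$ is finitely presented, the commuting property follows from the definition of finite presentation.

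Section \ref{Sect-quotients} contains this comparison, and the theorem is proved in Section \ref{Sect-main} (Theorem \ref{main}). The comparison takes the place of the factorization and splitting criteria \cite[Lemma 12, Theorems 13 and 14]{BZ} in one direction, and of the computation with a finite projective presentation \cite[Proposition 9, Corollary 39]{BZ} in the other. From \cite{BZ} we keep the choice of the test family, namely the finitely generated subobjects of a syzygy, the formal reduction to direct summands, and the elementary step (2)$\Rightarrow$(3), which also appears in \cite[Lemma 2.1]{Br}.

Dimension shifting by injective objects is classical. The closest uses of it known to us are \cite[Appendix B]{BP} and \cite[Section 1.2]{PSV}. In the latter, each term of a direct system is embedded functorially in an injective object, in order to show that $\Phi^M_\frakF$ is monic for finitely presented $M$ (see also \cite{BGP}). The direct limit of those injective objects need not be injective. For a direct union, however, a single injective object serves all the terms, and bijectivity follows at once.

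Since this part of the argument needs no projective objects, we can use it in Section \ref{Sect-limits} to answer the question raised in \cite[Remark 41]{BZ}. That section is not needed for Theorem \ref{main}.

Throughout, $\CC$ is a Grothendieck category, and we refer to \cite{St} for the basic theory. Thus $\CC$ has enough injectives and its direct limits are exact. In particular, the terms of a direct union form a directed family of subobjects of that union.

\section{Direct unions and their quotients}\label{Sect-quotients}

Fix objects $M$ and $E$ of $\CC$, and let $\frakF=(X_i)_{i\in I}$ be a directed family of subobjects of $E$, with union $X$. The exact sequences $0\to X_i\to E\to E/X_i\to 0$ form a direct system whose limit is $0\to X\to E\to E/X\to 0$. We write $E/\frakF$ for the system $(E/X_i)_{i\in I}$, and $(M,-)$ for $\Hom(M,-)$. Since the long exact sequence is natural and direct limits of abelian groups are exact, we get a commutative diagram with exact rows
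\begin{equation}\tag{D}\label{D}
\begin{CD}
(M,E) @>>> \varinjlim (M,E/X_i) @>>> \varinjlim\Ext^1(M,X_i) @>>> \Ext^1(M,E)\\
@| @VV{\Psi^M_{E/\frakF}}V @VV{\Phi^M_\frakF}V @|\\
(M,E) @>>> (M,E/X) @>>> \Ext^1(M,X) @>>> \Ext^1(M,E).
\end{CD}
\end{equation}

\begin{lemma}\label{compare}
With the above notation:
\begin{enumerate}
\item if $\Phi^M_\frakF$ is surjective, then so is $\Psi^M_{E/\frakF}$;
\item if $E$ is injective and $\Psi^M_{E/\frakF}$ is bijective, then so is $\Phi^M_\frakF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is the Four Lemma applied to \eqref{D}.

(2) The last column of \eqref{D} is zero. So in each row the third term is the cokernel of the first arrow, and the first square identifies these two arrows.
\end{proof}

\section{The functor $\Ext^1$ and $2$-almost projective objects}\label{Sect-main}

\textsl{In this section we assume that $\CC$ has a generating set $\CU$ of finitely presented projective objects.} Equivalently, $\CC$ has a projective generator which is a direct sum of finitely presented objects, as in \cite[Section 6]{BZ}.

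We use two standard facts about such a category, see \cite[Section V.3]{St}. Every object is the direct union of its finitely generated subobjects. The quotient of a finitely presented object by a finitely generated subobject is finitely presented, being the cokernel of a homomorphism between finitely presented objects.

An \textsl{$\mathrm{fg}$-$\Omega^1$-object} is an object with a finitely generated first syzygy, i.e.\ one isomorphic to $P/H$ with $P$ projective and $H$ finitely generated. An object is \textsl{$2$-almost projective} if it is a direct summand of $P\oplus F$ for some projective $P$ and some finitely presented $F$.

\begin{theorem}[Breaz--\v Zemli\v cka]\label{main}
For an object $M$ of $\CC$, the following conditions are equivalent:
\begin{enumerate}
\item $\Ext^1(M,-)$ commutes with direct unions;
\item $M$ is a direct summand of an $\mathrm{fg}$-$\Omega^1$-object;
\item $M$ is $2$-almost projective.
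\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Write $M=P/L$ with $P$ projective, and let $(L_i)$ be the family of finitely generated subobjects of $L$. By Lemma \ref{compare}(1) with $E=P$, the map $\varinjlim\Hom(M,P/L_i)\to\Hom(M,M)$ is surjective. Hence $1_M$ factors through some $P/L_i$, so $M$ is a direct summand of $P/L_i$.

(2)$\Rightarrow$(3) Let $M$ be a direct summand of $P/H$, with $P$ projective and $H$ finitely generated. Choose $Q$ such that $P\oplus Q$ is a direct sum of objects from $\CU$. Then $H$ lies in a finite subsum $A$. If $B$ is the sum of the remaining terms, then $(P/H)\oplus Q\cong (A/H)\oplus B$, where $A/H$ is finitely presented and $B$ is projective.

(3)$\Rightarrow$(1) We have $\Phi^{M\oplus N}_\frakF=\Phi^M_\frakF\oplus\Phi^N_\frakF$ for every $N$, and $\Ext^1(P,-)=0$ for projective $P$. So we may assume that $M$ is finitely presented. Given a direct system of monomorphisms $\frakF$, embed its union in an injective object $E$. Then $\Psi^M_{E/\frakF}$ is bijective by the definition of finite presentation, and $\Phi^M_\frakF$ is bijective by Lemma \ref{compare}(2).
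\end{proof}

\begin{remark}\label{general}
The proof of (3)$\Rightarrow$(1) uses neither $\CU$ nor a presentation of $M$, so this implication holds in every Grothendieck category.
\end{remark}

\section{Commuting with direct limits}\label{Sect-limits}

Under the hypothesis of Section \ref{Sect-main}, Breaz and \v Zemli\v cka observed that $M$ is finitely presented if and only if $\Hom(M,-)$ and $\Ext^1(M,-)$ both commute with direct unions. They asked whether this remains true in Grothendieck categories without enough projectives \cite[Remark 41]{BZ}. The case $n=0$ of the next statement shows that it does.

\begin{proposition}\label{limits}
Let $\CC$ be any Grothendieck category. For an object $M$ and an integer $n\geq 0$, the following conditions are equivalent:
\begin{enumerate}
\item $\Ext^n(M,-)$ commutes with direct limits;
\item $\Ext^n(M,-)$ and $\Ext^{n+1}(M,-)$ commute with direct unions.
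\end{enumerate}
\end{proposition}

\begin{proof}
Put $T^k=\Ext^k(M,-)$.

(1)$\Rightarrow$(2) Only $T^{n+1}$ has to be considered, and the case $n=0$ is covered by Remark \ref{general}. For $n\geq 1$, embed a direct union $X=\bigcup X_i$ in an injective object $E$. The connecting isomorphisms identify the canonical map $\varinjlim T^{n+1}(X_i)\to T^{n+1}(X)$ with $\varinjlim T^n(E/X_i)\to T^n(E/X)$, which is bijective by (1).

(2)$\Rightarrow$(1) Let $(Y_i,v_{ij})$ be a direct system. Put $S_i=\bigoplus_{k\leq i}Y_k$, let $p_i:S_i\to Y_i$ be the epimorphism with components $v_{ki}:Y_k\to Y_i$, and let $K_i=\Ker p_i$. For $i\leq j$ the restriction of $p_j$ to the subsum $S_i$ is $v_{ij}p_i$. So the sequences $0\to K_i\to S_i\to Y_i\to 0$ form a direct system, in which $(K_i)$ and $(S_i)$ are systems of monomorphisms. Its limit $0\to K\to S\to Y\to 0$ is exact. The canonical maps give a morphism from the direct limit of the exact sequences
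\[
T^n(K_i)\to T^n(S_i)\to T^n(Y_i)\to T^{n+1}(K_i)\to T^{n+1}(S_i)
\]
to the corresponding exact sequence for $K$, $S$ and $Y$. The four outer maps are bijective by (2), so the middle one is bijective by the Five Lemma.
\end{proof}

\begin{corollary}
Let $\CC$ be as in Section \ref{Sect-main}, and let $0\to L\to P\to M\to 0$ be exact with $P$ projective. Then $\Ext^1(M,-)$ commutes with direct limits if and only if both $M$ and $L$ are $2$-almost projective.
\end{corollary}

\begin{proof}
Since $\Ext^2(M,-)\cong\Ext^1(L,-)$, this follows from Proposition \ref{limits} with $n=1$ and Theorem \ref{main}.
\end{proof}

\end{document}
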